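\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\sa}{\mathsf{a}}
\begin{document}
\title{\Large\textbf{The Exact Distribution of Kasner Exponents in the Quantum Bianchi Type VI$_0$ and VII$_0$ Vacuum Geometries and their Analogues in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the scattering problem for the Wheeler--DeWitt equation of a family of homogeneous vacuum cosmologies in $n+2$ dimensions, for every $n\geq2$ and every non-zero value of the conditional symmetry. The case $n=2$ is the general Bianchi Type VI$_0$ or VII$_0$ model. The physical Hilbert space has an orthonormal basis labelled by the late-time occupation numbers of the anisotropy modes. In each basis state, the amplitude for given Kasner exponents at the singularity is a $q$-Whittaker polynomial times a common factor of explicit modulus. In the ground state the exponents follow the eigenvalue law of a Brownian motion on $SU(n)$.
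\end{abstract}

\section{\textit{Introduction}}

Spatial homogeneity turns the constraints of canonical quantum gravity into finitely many differential equations. To extract predictions from such a model one has to:
\begin{itemize}
\item[(i)] reduce the configuration space by the linear constraints and by the conditional symmetries, i.e.\ the further integrals of motion linear in the momenta;
\item[(ii)] give the solutions of the remaining equation a conserved inner product;
\item[(iii)] compute the probabilities of geometric observables.
\end{itemize}
Christodoulakis and Papadopoulos \cite{CP} carried out step (i) for the vacuum Types II, VI$_0$ and VII$_0$, keeping all six scale factors. For the last two Types they found one conditional symmetry and set its value $C_T$ to zero. The resulting wave functions are modified Mathieu functions, which they normalize with a weight that gives up hermiticity.

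Type II is separable and has been quantized by several methods \cite{ATU,TKS}. Less is known about VI$_0$ and VII$_0$ when $C_T\neq0$. There are abstract constructions of Hilbert spaces for Bianchi models \cite{HW}, and special or semiclassical solutions \cite{Be}. The difficulty is visible already classically, since the metric is a Painlev\'e III transcendent (see \cite{TC}). In higher dimensions this equation is replaced by the radial Toda system with $n$ sites. Its classical connection problem is treated in \cite{MTW} for $n=2$, and in \cite{GIK} for $n=3$ under a reflection symmetry. For the quantum Painlev\'e III equation, series expansions at the two ends are studied in \cite{GMS,BST}.

Here steps (ii) and (iii) are carried out for all $C_T\neq0$ and all $n$. The equation to be solved is the non-stationary affine Toda equation \cite{Et}. We find all its transition probabilities between the free regime at the singularity and the oscillator regime at late times. We know of no published solution of this problem in arbitrary rank.

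The proof borrows several ideas. The Lax pair is Mikhailov's \cite{Mi}, and it is quantized through Knizhnik--Zamolodchikov (KZ) equations, as in \cite{Re}. Our integrals of motion are modelled on Verlinde's loop operators \cite{Ve}. The use of commuting flows to reduce a time-dependent problem to Landau--Zener crossings comes from \cite{Si}. In gauge theory, traces of monodromy are known to become relativistic Toda Hamiltonians in strong-coupling variables \cite{GMN,Wi}. Lemmas 5 and 7 below establish an operator statement of that kind for the actual unitary evolution.

Section 2 introduces the models and the tools. Section 3 connects the four-dimensional case with \cite{CP} and displays the result there. Section 4 contains the general theorem and its proof.

\section{\textit{Elements of the Reduced Dynamics}}

\subsection{\textit{The Hamiltonian Form}}

Let $n\geq2$ and $\varepsilon=\pm1$. Consider the unimodular Lie algebra with non-zero brackets
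\[
[\xi_0,\xi_j]=\xi_{j+1}\quad(1\leq j<n),\qquad[\xi_0,\xi_n]=\varepsilon\xi_1 ,
\]
and the spatial metrics $\sum_{j=0}^ne^{2\beta_j}(\sigma^j)^2$, where $\sigma^j$ are the dual invariant forms. Their Ricci tensor is diagonal and the linear constraints hold identically, so the ansatz is consistent. Put
\[
\beta_j=\frac{\tau}{n}+\frac{x_j}{2}\quad(1\leq j\leq n),\qquad y=4\beta_0+2\Big(1-\frac1n\Big)\tau ,
\]
with $x$ in $\mathbb E=\{x\in\mathbb R^n:\sum x_j=0\}$. Write $\alpha_j\cdot x=x_{j+1}-x_j$, with indices modulo $n$. If $\gamma$ is the determinant of the metric and $R$ its scalar curvature, then
\[
-2\gamma R=e^{2\tau}\Big(\sum_{j=1}^ne^{\alpha_j\cdot x}+2\varepsilon\delta_{n2}\Big).
\]
With lapse $\widetilde N\sqrt\gamma$, and in suitable units, the Einstein--Hilbert Lagrangian is $(\frac12|\dot x|^2-\dot\tau\dot y)/\widetilde N+2\widetilde N\gamma R$. The quadratic constraint is therefore
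\begin{equation}\label{constraint}
-p_\tau p_y+\tfrac12|p_x|^2-2\gamma R\approx0 .
\end{equation}
The momentum $p_y=-\dot\tau/\widetilde N$ is a conditional symmetry.

\subsection{\textit{Quantization}}

The supermetric is constant, so its conformal Laplacian is the flat one. We take wave functions $e^{-iy/\hbar}\psi(\tau,x)$. Thus $\hbar>0$ labels the value of the conditional symmetry, and it plays the role of an effective Planck constant. The opposite sign follows by complex conjugation. The term with $\delta_{n2}$ only multiplies $\psi$ by a $\tau$-dependent phase, and we remove it. The Wheeler--DeWitt equation becomes
\begin{equation}\label{WDW}
i\hbar\,\partial_\tau\psi=H\psi,\qquad H=\tfrac12|p|^2+\sum_{j=1}^nb_j^2 ,
\end{equation}
where
\[
p=-i\hbar\nabla_x,\qquad b_j=t\,e^{\alpha_j\cdot x/2},\qquad t=\hbar e^\tau .
\]
The clock $t$ is the area time familiar from Gowdy models \cite{Mis}.

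Since $[p,b_j]=-\frac{i\hbar}2\alpha_jb_j$, the operators $p$ and $b_j$ generate a unitary representation of a solvable Lie group on $L^2(\mathbb E)$, and $H$ is its Nelson Laplacian. The space $\cD$ of smooth vectors consists of the functions all of whose derivatives decay faster than any exponential. By \cite{Ne}, $H$ is essentially self-adjoint on $\cD$, and a polynomial of degree at most $2m$ in the generators is bounded relative to $(1+H)^m$.

\begin{lemma}\label{flow}
Equation \eqref{WDW} has a unitary propagator which preserves $\cD$. The same holds for $i\,dF/ds=A(s)F$, where $A$ is a hermitian matrix whose entries have degree at most one in the generators, with bounded continuous coefficients. Solutions in $\cD$ depend smoothly on smooth parameters.
\end{lemma}

\begin{proof}
Replace the generator $A$ by the bounded operator $(1+\eta H)^{-1}A(1+\eta H)^{-1}$. Both $\partial_\tau H^m$ and $[H^m,A]$ have degree at most $2m$. Gronwall's inequality therefore bounds each $\|(1+H)^mF\|$ uniformly in $\eta$. Duhamel's formula then gives convergence in $\cD$ as $\eta\to0$, and smoothness in parameters.
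\end{proof}

The physical Hilbert space $\cH$ is the space of solutions of \eqref{WDW}, with the conserved inner product of $L^2(\mathbb E)$.

\subsection{\textit{The Two Asymptotic Regimes}}

As $\tau\to-\infty$, the potential dies out along the line $x=v\tau$ precisely when $v$ belongs to the simplex
\[
\cA=\{v\in\mathbb E:\ 2+\alpha_j\cdot v>0\ \text{ for all }j\}.
\]
Such a line is a Kasner solution. Its exponents are proportional to
\[
\frac{d\beta_0}{d\tau}=\frac{|v|^2}8-\frac{n-1}{2n},\qquad\frac{d\beta_j}{d\tau}=\frac1n+\frac{v_j}2 .
\]
The free wave packet with Kasner amplitude $\chi\in L^2(\cA)$ is
\[
\psi^0_\chi(\tau,x)=(2\pi\hbar)^{-(n-1)/2}\int_\cA e^{i(v\cdot x-\tau|v|^2/2)/\hbar}\chi(v)\,dv .
\]
We also use the variables
\begin{equation}\label{angles}
X_j(v)=e^{i\varphi_j},\qquad\varphi_j=\frac\pi n\,(n+1-2j-v_j).
\end{equation}
They identify $\cA$ with the alcove $\varphi_1>\dots>\varphi_n>\varphi_1-2\pi$, $\sum\varphi_j=0$. Its closure is the set of conjugacy classes of $SU(n)$.

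As $\tau\to+\infty$, the potential confines $x$ near $0$. Put $\omega=e^{2\pi i/n}$ and $\nu_k=2\sin(\pi k/n)$ for $1\leq k\leq n-1$. Let $\hat x_k=n^{-1/2}\sum_j\omega^{kj}x_j$, and define $\hat p_k$ likewise. The harmonic part of $H-nt^2$ is $\hbar t\sum\nu_k(\sa_k^*\sa_k+\frac12)$, where
\[
\sa_k=\frac{\hat p_k-it\nu_k\hat x_k}{\sqrt{2\hbar t\nu_k}} .
\]
We encode the occupation numbers $m_1,\dots,m_{n-1}$ in a partition $\lambda_1\geq\dots\geq\lambda_n$, taken modulo $(1,\dots,1)$, by
\[
m_k=\lambda_k-\lambda_{k+1}.
\]
The set of these labels is $\Lambda$. The corresponding normalized oscillator state at time $t$ is $|\lambda\rangle$. For $I\subset\{1,\dots,n\}$, $\epsilon_I$ denotes the indicator vector of $I$.

\subsection{\textit{The $q$-Whittaker Polynomials}}

Let $0<q<1$ and $(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$. The $q$-Whittaker polynomials $P_\lambda(X;q)$ are the Macdonald polynomials with second parameter zero. We need two of their properties \cite[VI.6, VI.9]{Ma}; see also \cite{GLO}.

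\emph{Orthogonality.} The formula
\begin{equation}\label{rho}
\rho(v)\,dv=(q;q)_\infty^{n-1}\prod_{i\neq j}(X_i/X_j;q)_\infty\,\frac{d\varphi_1\cdots d\varphi_{n-1}}{(2\pi)^{n-1}}
\end{equation}
defines a probability measure on $\cA$. The functions $\widehat P_\lambda=P_\lambda/\prod_k(q;q)_{m_k}^{1/2}$, $\lambda\in\Lambda$, form an orthonormal basis for it.

\emph{The Pieri rule.} For the elementary symmetric polynomials $e_k$,
\begin{equation}\label{pieri}
e_kP_\lambda=\sum_{|I|=k}\ \prod_{j\notin I,\ j+1\in I}(1-q^{m_j})\ P_{\lambda+\epsilon_I}.
\end{equation}
In such products $1\leq j\leq n-1$. In the orthonormal basis, multiplication by $e_k$ is thus the operator $M_k|\lambda\rangle=\sum_{|I|=k}c_I(\lambda)|\lambda+\epsilon_I\rangle$ on $\ell^2(\Lambda)$, where $c_I\geq0$ and
\begin{equation}\label{cI}
c_I(\lambda)^2=\prod_{j\in I,\ j+1\notin I}(1-q^{m_j+1})\prod_{j\notin I,\ j+1\in I}(1-q^{m_j}).
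\end{equation}

\section{\textit{A Four-Dimensional Example:\\ The General Type VI$_0$ and VII$_0$ Models}}

For $n=2$ the algebra is of Type VI$_0$ ($\varepsilon=1$) or VII$_0$ ($\varepsilon=-1$), and nothing is lost by the diagonal ansatz. Indeed, the quantum linear constraints reduce the six scale factors to three invariants $q^1,q^2,q^3$ \cite{CP}. With $z=x_2-x_1$, these are
\[
q^1=4e^{-2\beta_0}\cosh z,\qquad q^2=2\varepsilon e^{-2\beta_0},\qquad q^3=\gamma .
\]
In our coordinates the reduced inverse supermetric of \cite{CP} is $4(p_z^2-p_\tau p_y)$, which is proportional to the kinetic term of \eqref{constraint}. Their conditional symmetry is $\widehat T=-2\partial_y$, so $C_T=2i/\hbar$ in their convention.

The value $C_T=0$ is exceptional. If $p_y=0$, then \eqref{constraint} has no real solution in Type VI$_0$, and only the flat one in Type VII$_0$. Every curved classical solution lies in the sectors considered here.

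Write $v=v_1=-v_2\in(-1,1)$ and $q=e^{-\pi\hbar/2}$. The $P_\lambda$ are now the continuous $q$-Hermite polynomials $H_m(\,\cdot\,|q)$. By the theorem below, a universe with $m$ quanta of anisotropy at late times has the Kasner distribution
\begin{equation}\label{four}
\tfrac14\,(q^{m+1};q)_\infty\,\big|(-e^{i\pi v};q)_\infty\big|^2\,H_m\!\left(\sin\tfrac{\pi v}2\,\Big|\,q\right)^2dv .
\end{equation}
It is the same for both Types, and it vanishes quadratically at the flat Kasner points $v=\pm1$. The $m$-th state has parity $(-1)^m$ in $z$. If the isometric configurations $\pm z$ are identified, one keeps the even or the odd $m$, according to the boundary condition at $z=0$.

The constants can be checked in a limit. By \eqref{cI}, $\langle4\sin^2(\pi v/2)\rangle=2-q^m-q^{m+1}$, so $\langle v^2\rangle\simeq(2m+1)\hbar/2\pi$ for small $\hbar$. The linearized motion is $x_1=AJ_0(2t)+BY_0(2t)$, with $v=2B/\pi$ and $\langle B^2\rangle=(2m+1)\pi\hbar/8$. This gives the same value.

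\section{\textit{Exact Solution in Every Dimension}}

\begin{theorem}
Let $n\geq2$, $\hbar>0$ and $q=e^{-\pi\hbar/n}$.
\begin{itemize}
\item[(a)] Every $\psi\in\cH$ has a unique Kasner amplitude $\chi\in L^2(\cA)$ such that $\|\psi(\tau)-\psi^0_\chi(\tau)\|\to0$ as $\tau\to-\infty$. The map $\psi\mapsto\chi$ is unitary.
\item[(b)] For each $\lambda\in\Lambda$ there is a unit vector $\Psi_\lambda\in\cH$, unique up to a constant phase, such that $|\langle\lambda|\Psi_\lambda(\tau)\rangle|\to1$ as $\tau\to+\infty$. These vectors form an orthonormal basis of $\cH$.
\item[(c)] The constant phases can be chosen so that the Kasner amplitude of $\Psi_\lambda$ is
\begin{equation}\label{main}
\chi_\lambda(v)=e^{i\delta(v)}\sqrt{\rho(v)}\ \frac{P_\lambda(X(v);q)}{\prod_{k=1}^{n-1}(q;q)_{m_k}^{1/2}} ,
\end{equation}
where the real function $\delta$ does not depend on $\lambda$.
\end{itemize}
\end{theorem}

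To prove this we construct $n-1$ bounded integrals of motion $T_k$. At the singularity they become multiplication by $e_k(X)$. At late times they become the operators $M_k$. Comparing the two forms gives \eqref{main}.

\subsection{\textit{The Integrals of Motion}}

Attach to the system $n$ auxiliary copies of $\mathbb C^n$, called spins, placed at angles $\theta_1,\dots,\theta_n$. A superscript $(a)$ indicates the spin on which a matrix acts. Let $e_{jl}$ be the matrix units, $E_j=e_{j+1,j}$, and let $\bh$ be the vector with components $e_{jj}-1/n$. Define
\begin{gather*}
U(\theta)=e^{i\theta}\sum_jb_jE_j,\qquad L=\tfrac12(p\cdot\bh+U+U^*),\qquad B=\tfrac i2(U^*-U),\\
r(\theta)=-\frac1{4\sin(n\theta/2)}\sum_{j,l}f(j-l)\,e_{jl}\otimes e_{lj}.
\end{gather*}
Here $f$ has period $n$, with $f(0)=\cos(n\theta/2)$ and $f(d)=e^{i\theta(d-n/2)}$ for $1\leq d\leq n-1$. The operators $L$, $B$ and $r$ are hermitian. Put
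\begin{align*}
\cL_a&=L^{(a)}(\theta_a)+\hbar\sum_{b\neq a}r^{(ab)}(\theta_a-\theta_b),\\
\cL_\tau&=\frac H\hbar+\sum_aB^{(a)}(\theta_a)-\frac\hbar8\Big|\sum_a\bh^{(a)}\Big|^2 .
\end{align*}

\begin{lemma}\label{flat}
$[\,i\partial_\tau-\cL_\tau,\ i\partial_{\theta_a}-\cL_a\,]=0$ for every $a$.
\end{lemma}

\begin{proof}
The terms which involve only spin $a$ are $i\partial_\tau L-i\partial_\theta B+[L,H/\hbar+B]$. The two derivatives cancel. Further,
\begin{gather*}
[\tfrac12p\cdot\bh,H/\hbar]=-\tfrac i2\sum_jb_j^2\,\alpha_j\cdot\bh=-[\tfrac12(U+U^*),B],\\
[\tfrac12U,H/\hbar]=\tfrac i8e^{i\theta}\sum_j\{\alpha_j\cdot p,b_j\}E_j=-[\tfrac12p\cdot\bh,-\tfrac i2U].
\end{gather*}
Braces denote anticommutators, and the last step uses $\{\alpha_j\cdot\bh,E_j\}=0$. These two lines and the adjoint of the second cancel all the one-spin terms.

The matrix $r^{(ab)}$ commutes with $\sum_c\bh^{(c)}$. It remains to show, for $b\neq a$, that
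\[
[L^{(a)},B^{(b)}]-\tfrac\hbar4[L^{(a)},\bh^{(a)}\!\cdot\bh^{(b)}]+\hbar\,[r^{(ab)},B^{(a)}+B^{(b)}]=0 .
\]
With $\theta=\theta_a-\theta_b$ and $\zeta=e^{i\theta}$, this follows from
\begin{equation}\label{rid}
[r,\ \zeta E_m\otimes1+1\otimes E_m]=\tfrac i4\big(\alpha_m\!\cdot\bh\otimes E_m-\zeta E_m\otimes\alpha_m\!\cdot\bh\big)
\end{equation}
and its adjoint. To verify \eqref{rid}, put $g(d)=\zeta f(d-1)-f(d)$. The left side, multiplied by $-4\sin(n\theta/2)$, is
\[
\sum_jg(j-m)\,e_{jm}\otimes e_{m+1,j}-\sum_lg(m+1-l)\,e_{m+1,l}\otimes e_{lm}.
\]
Now $g(0)=i\sin(n\theta/2)$, $g(1)=\zeta g(0)$, and $g$ vanishes on the other residues. This gives \eqref{rid}.
\end{proof}

The shift $\theta_a\to\theta_a+2\pi/n$ conjugates all these operators by $G^{(a)}$, where $G=\mathrm{diag}(\omega^j)$. So the spins effectively move on a circle of length $2\pi/n$. We shall create them at one point, carry $k$ of them around the circle, and bring them together again.

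Fix $\theta_0=-\pi/2n$ and $1\leq k\leq n-1$. Choose small generic numbers
\[
d_1>\dots>d_n>d'_1>\dots>d'_k ,
\]
and put $d'_a=d_a$ for $a>k$. The path has three parts:
\begin{itemize}
\item[$\Gamma_1$] $\theta_a=\theta_0+sd_a$, with $s$ increasing from $0$ to $1$.
\item[$\Gamma_2$] For $a=1,\dots,k$ in turn, $\theta_a$ increases to $\theta_0+2\pi/n+d'_a$.
\item[$\Gamma_3$] All offsets $d'_a$ are replaced by $sd'_a$, with $s$ decreasing from $1$ to $0$.
\end{itemize}
Along it we solve, at fixed $\tau$, the unitary transport equation
\begin{equation}\label{transport}
i\,dF=\sum_a\cL_aF\,d\theta_a .
\end{equation}

This equation is singular only at the two ends. Let $\kappa=\hbar/2n$, and let $\Omega$ be the sum of all transpositions of spins. On $\Gamma_1$ the generator is $-\kappa\Omega/s$ plus a regular term. Conjugation by the unitary matrix $s^{i\kappa\Omega}$ removes the pole and leaves bounded coefficients. By Lemma \ref{flow}, solutions have the form $F=s^{i\kappa\Omega}(F_{\rm in}+O(s))$ in $\cD$, and this expansion can be differentiated in $\tau$. In the same way, $F=G^{(1)}\cdots G^{(k)}s^{i\kappa\Omega}(F_{\rm out}+O(s))$ on $\Gamma_3$.

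Let $\mathbf s$ be the normalized totally antisymmetric spin vector, the singlet. It spans the eigenspace of $\Omega$ with eigenvalue $-n(n-1)/2$. Given $u\in\cD$, take $F_{\rm in}=u\otimes\mathbf s$ and define
\[
T_k(\tau)u=\langle\mathbf s|F_{\rm out}\rangle .
\]
This is a contraction of $L^2(\mathbb E)$, and it preserves $\cD$.

\begin{lemma}\label{conserved}
$T_k(\tau)$ maps solutions of \eqref{WDW} to solutions. It therefore defines a bounded operator $T_k$ on $\cH$.
\end{lemma}

\begin{proof}
Let $u(\tau)\in\cD$ be a solution, and put $Z=(i\partial_\tau-\cL_\tau)F$. By Lemma \ref{flat}, $Z$ satisfies \eqref{transport}, so its norm is constant along the path. The matrices $B$ and $\bh$ are traceless. Hence $\sum B^{(a)}(\theta_0)$ and $\sum\bh^{(a)}$ annihilate $\mathbf s$, and $\|Z\|\to0$ at the initial end. Thus $Z=0$. The singlet component of this identity at the final end is $(i\partial_\tau-H/\hbar)T_ku=0$.
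\end{proof}

\subsection{\textit{The Integrals at the Singularity}}

\begin{lemma}\label{early}
After each $T_k$ is multiplied by a suitable non-zero constant, the following hold.
\begin{itemize}
\item[(i)] There is an isometry $\cW:L^2(\cA)\to\cH$ such that $\|(\cW\chi)(\tau)-\psi^0_\chi(\tau)\|\to0$ as $\tau\to-\infty$. It satisfies $T_k\cW=\cW e_k(X)$.
\item[(ii)] The $T_k$ commute, $T_k^*=T_{n-k}$, and $\|T_1\|=n$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The free transport.} First drop the $b_j$ from \eqref{transport}. Then $p$ can be replaced by a vector $v$, and $T_k$ becomes a function $f_k(v)$. The transport preserves the subspace $\sum\bh^{(a)}=0$. On it, substitute
\[
F=\exp\Big(i\sum_a\theta_aD^{(a)}\Big)\widetilde F,\qquad D=\mathrm{diag}\Big(j-\frac{n+1}2\Big),\qquad z_a=e^{-in\theta_a}.
\]
With $P^+=\sum_{j>l}e_{jl}\otimes e_{lj}$ and $\mu=\mathrm{diag}(-\varphi_j/2\pi)$, the result is
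\[
z_a\frac{\partial\widetilde F}{\partial z_a}=\Big(\mu^{(a)}+i\kappa\sum_{b\neq a}\frac{z_aP^+_{ab}+z_bP^+_{ba}}{z_a-z_b}\Big)\widetilde F .
\]
This is the trigonometric KZ system. It is flat and equivariant under permutations \cite{EFK}, so the braid group of $n$ points in $\mathbb C^*$ acts on its solutions.

We use the standard elements of that group. The half-twists $R_1,\dots,R_{n-1}$ generate the ordinary braid group $B_n$. The loop $Y_a$ takes $z_a$ clockwise around $0$ in the region $|z_1|\gg\dots\gg|z_n|$. The $Y_a$ commute. With the appropriate orientation of the half-twists, $Y_{i+1}=R_iY_iR_i$, and $R_i$ commutes with the other $Y_a$. Our path rotates the configuration by $k$ places, and this braid lies in $B_nY_1\cdots Y_kB_n$.

In the region just named, the limiting coefficient matrices are simultaneously triangular, with diagonal parts $\mu^{(a)}$. The joint eigenvalues of the $Y_a$ are therefore the permutations of $(X_1,\dots,X_n)$. They are distinct for generic $v$, so $e_k(Y)$ is the scalar $e_k(X)$. By continuity this holds for all $v$.

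The full twist in $B_n$ is the loop around $s=0$. It acts on $F_{\rm in}$ as $e^{\pm2\pi\kappa\Omega}$, for which the singlet eigenvalue is simple. Let $\Pi$ be the corresponding rank-one spectral projection. The full twist is central in $B_n$, so the $R_i$ commute with $\Pi$. Being conjugate to one another, they act on its range by one number $c$, with $c^{n(n-1)}=e^{\pm\pi\kappa n(n-1)}$. Hence $|c|\neq1$, and by continuity $c$ does not depend on $v$. The relations above give
\[
e_k(X)\,\Pi=\Pi\,e_k(Y)\,\Pi=\Big(\sum_{|I|=k}c^{2\ell(I)}\Big)\,\Pi\,Y_1\cdots Y_k\,\Pi,
\]
where $\ell(I)=\sum_{i\in I}i-k(k+1)/2$. The sum is a Gaussian binomial coefficient, and it is non-zero because $|c|\neq1$.

Finally, changing the direction from which the collision is approached changes the singlet coefficient by a factor independent of $v$. Indeed, as $s\to0$ the equations in these directions become the rational KZ equations, which commute with $\Omega$ and do not contain $v$. Thus $f_k$ is a non-zero constant times $e_k(X)$. From now on we normalize $T_k$ so that $f_k=e_k(X)$.

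\emph{Comparison with the full transport.} Let $\Phi(v)$ be the free transport matrix up to any point of the path. It is entire in $v$. It is bounded uniformly when $\mathrm{Im}\,v$ is bounded, because the non-hermitian part of its generator is then bounded. Since $b_j\Phi(p)=\Phi(p+\frac{i\hbar}2\alpha_j)b_j$, Duhamel's formula gives
\begin{equation}\label{compare}
\big\|\big(T_k(\tau)-e_k(X(p))\big)u\big\|\leq C\sum_j\|b_ju\|,\qquad u\in\cD,
\end{equation}
with $C$ independent of $\tau$.

\emph{Proof of (i).} Let $\chi\in C_c^\infty(\cA)$, and let $\eta\in C_c^\infty(\cA)$ equal $1$ near its support. Put $u=\eta(x/\tau)\psi^0_\chi$. On the support of $u$, all $b_j$ are exponentially small as $\tau\to-\infty$. The errors caused by the cutoff are $O(|\tau|^{-\infty})$, by non-stationary phase. So $u$ solves \eqref{WDW} up to an integrable error and is asymptotic to a unique solution $\cW\chi$. Applying \eqref{compare} to $u$ gives $T_k\cW\chi=\cW e_k\chi$. Both statements extend by density.

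\emph{Proof of (ii).} For a solution $\psi$ with values in $\cD$ we have $\langle H\rangle\geq0$ and $d\langle H\rangle/d\tau=2\sum\|b_j\psi\|^2$. The last sum is therefore integrable at $-\infty$. Given finitely many such solutions, the right side of \eqref{compare} tends to zero for all of them along a common sequence of times. Apply this to $\psi$, $\psi'$ and the $T_l\psi$. The conserved quantities $\|[T_k,T_l]\psi\|$, $\langle\psi',T_k\psi\rangle$ and $\|T_1\psi\|$ can then be evaluated as limits with $e_k(X(p))$ in place of $T_k$. The claims follow from $\overline{e_k(X)}=e_{n-k}(X)$, from $|e_1|\leq n$, and from (i).
\end{proof}

\subsection{\textit{The Integrals at Late Times}}

We now identify $L^2(\mathbb E)$ with $\ell^2(\Lambda)$ through the oscillator basis at time $t$.

\begin{lemma}\label{late}
Every sequence of times tending to $+\infty$ has a subsequence along which each $T_k(\tau)$ converges strongly to an operator of the form
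\begin{equation}\label{band}
\cT_k|\lambda\rangle=\sum_{|I|=k}g_I(\lambda)\,|\lambda+\epsilon_I\rangle .
\end{equation}
For $k=1$ one has $|g_j(\lambda)|=w_jc_j(\lambda)$, with constants $w_j\geq0$ and $q=e^{-\pi\hbar/n}$.
\end{lemma}

\begin{proof}
\emph{Step 1: expansion of $L$.} On any fixed finite combination of oscillator states, Taylor's formula gives, in norm,
\[
L=tL_0+t^{1/2}L_1+L_2+O(t^{-1/2}).
\]
The matrix $L_0$ has the constant eigenvectors $u_l=n^{-1/2}(\omega^{-lj})_{j=1}^n$, with $l$ modulo $n$. We call them levels. Their eigenvalues are $\mathcal E_l=\cos(\theta+2\pi l/n)$.

The diagonal entries of $L_1$ vanish. For integers $l,l'$ with $j=l-l'\in\{1,\dots,n-1\}$, put $\vartheta=\theta+\pi(l+l')/n$. The $(l,l')$ entry of $t^{1/2}L_1$ is $(\hat p_j-it\nu_j\cos\vartheta\,\hat x_j)/(2\sqrt n)$. Thus
\begin{equation}\label{L1}
\begin{gathered}
(L_1)_{ll'}=\sqrt{\frac{\hbar\nu_j}{8n}}\,\Big[(1+\cos\vartheta)\,\sa_j+(1-\cos\vartheta)\,\sa^*_{n-j}\Big],\\
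\mathcal E_l-\mathcal E_{l'}=-\nu_j\sin\vartheta,\qquad
(L_2)_{ll}=\frac{t\,\mathcal E_l}{8n}\sum_j\nu_j^2\,\hat x_j^*\hat x_j .
\end{gathered}
\end{equation}
We claim that the second-order energy
\[
\eta_l(\theta)=(L_2)_{ll}+\sum_{l'\neq l}\frac{(L_1)_{ll'}(L_1)_{l'l}}{\mathcal E_l-\mathcal E_{l'}}
\]
is diagonal in the basis $|\lambda\rangle$. By \eqref{L1}, its off-diagonal part is
\[
-\frac\hbar{16n}\sum_j\Big[\nu_j\mathcal E_l+2\sin\Big(\theta+\frac{2\pi l}n-\frac{\pi j}n\Big)\Big]\big(\sa_j\sa_{n-j}+\sa_j^*\sa_{n-j}^*\big).
\]
The square bracket equals $2\sin(\theta+2\pi l/n)\cos(\pi j/n)$. It is odd under $j\to n-j$, so the sum vanishes.

Levels cross only when a spin passes $\theta=0$ or $\theta=\pi/n$ on $\Gamma_2$. Fix a large number $S$. We divide the path into collision zones $s\leq S/t$, crossing zones within $St^{-1/2}$ of these two angles, and the remaining adiabatic zones. We start from a fixed $|\lambda\rangle$. Only finitely many oscillator states will occur, and by unitarity the errors of the zones add.

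\emph{Step 2: adiabatic zones.} Write the generator of \eqref{transport} as $tK_0+t^{1/2}K_1+K_2+O(t^{-1/2})$, with the $r$-terms included in $K_2$. Let $e$ be a product of an oscillator state and of levels, with $K_0e=\mathcal Ee$. Let $\Pi$ project on that eigenspace of $K_0$, and put $Q=(\mathcal E-K_0)^{-1}(1-\Pi)$. Then $\Pi K_1e=0$, and
\[
\Pi(K_2+K_1QK_1)e=\eta\,e
\]
for a real function $\eta$. On $\Gamma_1$ and $\Gamma_3$ this follows from Step 1, because $K_0$ has simple spectrum on the spins when $d,d'$ are small and generic. On $\Gamma_2$ we also use that $r$ commutes with $C\otimes C$, where $C=\sum E_j$ and $Cu_l=\omega^lu_l$. So the part of $r$ which preserves the level of the moving spin preserves that of the other spin too. In both cases, $\eta\,ds$ equals $\sum_a\eta_{l_a}(\theta_a)\,d\theta_a$ plus a term independent of the oscillator state.

Consider the approximate solution
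\begin{equation}\label{ansatz}
e^{-i\int(t\mathcal E+\eta)ds}\big(e+t^{-1/2}F_1+t^{-1}F_2\big),\quad F_1=QK_1e,\quad F_2=Q(K_2e+K_1F_1).
\end{equation}
Apart from the phase and the Taylor remainder, its residual is
\[
t^{-1/2}\big(iF_1'+(\eta-K_2)F_1-K_1F_2\big)+t^{-1}\big(iF_2'+(\eta-K_2)F_2\big).
\]
At distance $d$ from a crossing we have $Q=O(1/d)$, and the residual is $O(t^{-1/2}d^{-2}+t^{-1}d^{-3})$. Near a collision we have $Q=O(1)$ and $K_2=O(1/s)$, and the residual is $O(t^{-1/2}s^{-1}+t^{-1}s^{-2})$. Its integral over the adiabatic zones is thus $O(1/S)+o(1)$ as $t\to\infty$. The corrections $t^{-1/2}F_1$ and $t^{-1}F_2$ obey the same bound at the zone boundaries. Up to this error, $e$ only acquires the phase in \eqref{ansatz}.

\emph{Step 3: crossing zones.} Put $\sigma=t^{1/2}(\theta-\theta_*)\in[-S,S]$, where $\theta_*$ is the crossing angle. The generator becomes
\[
t^{1/2}L_0(\theta_*)+\sigma L_0'(\theta_*)+L_1(\theta_*)+O_S(t^{-1/2}).
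\]
Entries of $L_1$ between levels which do not meet at $\theta_*$ oscillate with a frequency of order $t^{1/2}$. One integration by parts in Duhamel's formula removes them, with error $O_S(t^{-1/2})$.

The pairs which do meet can be labelled so that $\vartheta=0$. At $\theta_*=0$ they are $(l,l')=(j/2,-j/2)$ with $j$ even. At $\theta_*=\pi/n$ they are $((j-1)/2,-(j+1)/2)$ with $j$ odd. Each $j\in\{1,\dots,n-1\}$ occurs exactly once.

By \eqref{L1}, the $j$-th pair couples only the two states $|m_j=m-1\rangle\otimes u_l$ and $|m_j=m\rangle\otimes u_{l'}$. The coupling is $g=(\hbar\nu_jm/2n)^{1/2}$, and the slopes differ by $\nu_j$. By the Landau--Zener formula \cite{Ze}, the probability of remaining in the same one of these two states tends, as $S\to\infty$, to
\[
e^{-2\pi g^2/\nu_j}=q^m .
\]

Let the \emph{rank} of a level be its position when the $\mathcal E_l(\theta)$ are listed in decreasing order. The $j$-th pair occupies ranks $j$ and $j+1$, with $u_l$ above before the crossing and below after it. The possible outcomes are:
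\begin{center}
\begin{tabular}{ccc}
rank of the spin & change of $m_j$ & limiting probability\\ \hline
$j\to j$ & $+1$ & $1-q^{m_j+1}$\\
$j+1\to j+1$ & $-1$ & $1-q^{m_j}$\\
$j\to j+1$ & $0$ & $q^{m_j+1}$\\
$j+1\to j$ & $0$ & $q^{m_j}$
\end{tabular}
\end{center}

\emph{Step 4: collision zones.} On $\Gamma_1$, with $\sigma=ts\leq S$, the generator is $\sum d_aL_0^{(a)}(\theta_0)-\kappa\Omega/\sigma+O_S(t^{-1/2})$. The leading part acts on the spins alone, and it conserves the number of spins in each level. It therefore turns $\mathbf s$ into a combination of states in which the $n$ spins have $n$ different ranks, with coefficients independent of $\lambda$. The same applies to the final projection on $\Gamma_3$, because $G$ maps each level at $\theta_0$ to the level of equal rank at $\theta_0+2\pi/n$.

\emph{Step 5: assembling the zones.} The spins $a>k$ meet no crossing and keep their ranks. By Step 4, the spins $a\leq k$ must then occupy the same set $I$ of ranks at the beginning and at the end.

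Suppose one of them goes from rank $i$ to rank $i'$. Let $\phi_j=[i\leq j]-[i'\leq j]$, where brackets denote indicators. The boundary between ranks $j$ and $j+1$ can be passed only at the $j$-th crossing, and the even crossings come first. So, by the table, this spin changes $m_j$ by
\[
\begin{array}{ll}
{}[i=j]-[i=j+1]-\phi_j&\text{for even }j,\\
{}[i'=j]-[i'=j+1]+\phi_j&\text{for odd }j.
\end{array}
\]
Summed over the $k$ spins, the $\phi_j$ cancel. The total change of $m_j$ is $[j\in I]-[j+1\in I]$, which means $\lambda\to\lambda+\epsilon_I$. Letting $t\to\infty$ and then $S\to\infty$ shows that the part of $T_k(\tau)|\lambda\rangle$ orthogonal to the states $|\lambda+\epsilon_I\rangle$ tends to zero. Since the $T_k(\tau)$ are uniformly bounded, a diagonal argument gives \eqref{band}.

For $k=1$ the moving spin starts and ends at the same rank $j$, so it stays at that rank throughout. By the table, the product of its Landau--Zener amplitudes has limiting modulus $c_j(\lambda)$. Each other spin retraces on $\Gamma_3$ its motion on $\Gamma_1$, so its phase $\int\eta_{l_a}d\theta_a$ on $\Gamma_1$ is met by an integral over the reversed interval on $\Gamma_3$. The first integral is evaluated in $|\lambda\rangle$ and the second in $|\lambda+\epsilon_j\rangle$. By \eqref{L1}, $\eta_l$ is an affine function of the occupation numbers, so the net phase does not depend on $\lambda$. The sum over the arrangements of these spins is therefore a bounded factor independent of $\lambda$. In the limit, $|g_j(\lambda)|c_j(\lambda')=|g_j(\lambda')|c_j(\lambda)$ for all $\lambda,\lambda'$, as claimed.
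\end{proof}

\subsection{\textit{The States at Late Times}}

\begin{lemma}\label{states}
(i) There is a unit vector $\Psi_0\in\cH$ such that $|\langle0|\Psi_0(\tau)\rangle|\to1$ as $\tau\to+\infty$.
(ii) For a solution with values in $\cD$, the expectation of $\sum\sa_k^*\sa_k$ stays bounded as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
(i) Remove the scalar $nt^2$ from $H$. In the moving oscillator basis, the generator of \eqref{WDW} again has the form $tK_0+t^{1/2}K_1+K_2+O(t^{-1/2})$. Here $K_0$ is the oscillator Hamiltonian, $K_1$ is cubic, and $K_2$ is a quartic term plus the generator of dilations. The eigenvalue of $|0\rangle$ is simple, and $\langle0|K_1|0\rangle=0$. So \eqref{ansatz}, with $e=|0\rangle$ and $s=\tau$, has residual $O(t^{-1/2})$. This is integrable in $\tau$, which gives $\Psi_0$.

(ii) Put
\[
V=\sum_j(e^{\alpha_j\cdot x}-1),\qquad K=\tfrac12|p|^2+t^2V,\qquad D=\tfrac12(x\cdot p+p\cdot x).
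\]
Then $V\geq c|x|^2$ and $K\geq ct$. The ratio $x\cdot\nabla V/V$ exceeds $1$ by strict convexity. It tends to $2$ at the origin and to infinity at infinity. Hence $x\cdot\nabla V\geq\beta V$ for some $\beta\in(1,2)$. Put $a=2/(2+\beta)$, so that $\frac12<a<\frac23$.

Let a prime denote the Heisenberg derivative in $\tau$. Then $K'=2t^2V$ and $D'=|p|^2-t^2x\cdot\nabla V$, so
\[
K'+aD'=2aK-Z,\qquad Z=at^2(x\cdot\nabla V-\beta V)\geq0 .
\]
Expanding $K^2$ and using $\Delta V=2(V+n)$ gives $t^4V^2+t^2p\cdot Vp\leq CK^2$ for $t\geq1$. In particular $\|D\psi\|\leq Ct^{-1}\|K\psi\|$. So $J=K^2+a\{K,D\}$ satisfies $\langle J\rangle=(1+O(1/t))\langle K^2\rangle$. Moreover,
\begin{gather*}
J'=4aK^2-\{K,Z\}+2at^2\{V,D\},\\
\{K,Z\}=p\cdot Zp+2t^2VZ-\tfrac12\hbar^2\Delta Z\geq-Ct^2(1+V^2).
\end{gather*}
For large $t$ it follows that $d\langle J\rangle/d\tau\leq(4a+C/t)\langle J\rangle+Ct^2$. Therefore $\langle K^2\rangle=O(t^{4a})$. This gives $\langle D\rangle=O(t^{2a-1})$ and $\langle|x|^3\rangle\leq\langle|x|^4\rangle^{3/4}=O(t^{3a-3})$.

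Finally, $(K+\frac12D)'=K+t^2(V-\frac12x\cdot\nabla V)\leq K+Ct^2|x|^3$. Hence
\[
\frac d{d\tau}\,\frac{\langle K+\frac12D\rangle}t\leq C\big(t^{2a-2}+t^{3a-2}\big).
\]
The right side is integrable in $\tau$, because $a<\frac23$. Thus $\langle K\rangle=O(t)$, and so $\langle|p|^2+t^2|x|^2\rangle=O(t)$. This is the claim.
\end{proof}

\subsection{\textit{Identification of the Limit}}

Lemma \ref{late} gives only the shape of the $\cT_k$ and some of the moduli of their entries. Commutativity determines the rest.

\begin{lemma}\label{rigid}
Let $\cT_1,\dots,\cT_{n-1}$ be commuting operators of the form described in Lemma \ref{late}, with $\cT_k^*=\cT_{n-k}$ and $\cT_1\neq0$. After the $|\lambda\rangle$ are multiplied by suitable phases, $\cT_k=\gamma_kM_k$ for constants $\gamma_k$.
\end{lemma}

\begin{proof}
Put $y_j=q^{m_j}$ and $y_0=y_n=0$. By \eqref{cI},
\[
c_j(\lambda)^2-c_j(\lambda-\epsilon_j)^2=(1-q)(y_j-y_{j-1}).
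\]
The diagonal entries of $[\cT_1^*,\cT_1]=0$ therefore give $\sum_j(w_j^2-w_{j+1}^2)y_j=0$ for all $\lambda$. So the $w_j$ are equal and positive.

Let $\vartheta_j=\arg g_j$, modulo $2\pi$. The off-diagonal entries give
\[
\vartheta_i(\lambda)+\vartheta_j(\lambda+\epsilon_i)=\vartheta_j(\lambda)+\vartheta_i(\lambda+\epsilon_j)
\]
whenever $\lambda+\epsilon_i$ and $\lambda+\epsilon_j$ are partitions. Any two ways of building a partition box by box are related by such exchanges. Hence $\vartheta_j(\lambda)=\Theta(\lambda+\epsilon_j)-\Theta(\lambda)$ for a function $\Theta$ on partitions with at most $n$ rows. Adding $(1,\dots,1)$ to $\lambda$ changes $\Theta$ by a constant. After subtracting a multiple of $\sum\lambda_j$, the function $\Theta$ is therefore defined on $\Lambda$. Using it to rephase the basis, we get $\cT_1=\gamma_1M_1$.

Now $\cT_k$ commutes with $M_1$ and $M_1^*$. For $j\in I$, the shift $\epsilon_I+\epsilon_j$ arises in $[\cT_k,M_1]$ only from the pair $(I,j)$. Thus
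\[
g_I(\lambda+\epsilon_j)\,c_j(\lambda)=c_j(\lambda+\epsilon_I)\,g_I(\lambda).
\]
For $j\notin I$, the shift $\epsilon_I-\epsilon_j$ in $[\cT_k,M_1^*]$ gives likewise
\[
g_I(\lambda-\epsilon_j)\,c_j(\lambda-\epsilon_j)=c_j(\lambda+\epsilon_I-\epsilon_j)\,g_I(\lambda).
\]
The coefficients $c_I$ satisfy the same relations. The set of $\lambda\in\Lambda$ with $\lambda+\epsilon_I\in\Lambda$ is a translate of $\Lambda$, so it is connected by the steps $\pm\epsilon_j$. Consequently $g_I=\gamma_Ic_I$ for constants $\gamma_I$.

Take a set $K$ with $k+1$ elements which contains $i$ and $i+1$. In the normalization \eqref{pieri}, the coefficient of the shift $\epsilon_K$ in $[\cT_k,M_1]$ is a polynomial in the $y_j$, and it must vanish identically. Setting all $y_j$ except $y_i$ to zero leaves
\[
(1-q)\,y_i\,\big(\gamma_{K\setminus\{i\}}-\gamma_{K\setminus\{i+1\}}\big)=0 .
\]
These relations connect all subsets of size $k$. So $\gamma_I$ depends only on $k$.
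\end{proof}

\subsection{\textit{The Wave Functions and the Measure}}

\begin{proof}[Proof of the Theorem]
Let $\cJ_\tau:\cH\to\ell^2(\Lambda)$ be the unitary map which expands a solution in the oscillator basis at time $\tau$. Take any sequence of times tending to $+\infty$. By Lemma \ref{states}(ii), the vectors $\cJ_\tau\psi$ stay in a compact set, for a dense set of $\psi$. Along a subsequence, $\cJ_\tau$ therefore converges strongly to an isometry $\cJ$. By Lemma \ref{late} we may also assume that $T_k(\tau)\to\cT_k$ strongly.

Then $\cT_k\cJ=\cJ T_k$. By Lemma \ref{early}, the $\cT_k$ commute, $\cT_k^*=\cT_{n-k}$ and $\|\cT_1\|=n$. Lemma \ref{rigid} gives $\cT_k=\gamma_kM_k$, with $|\gamma_1|=1$.

The isometry $\cJ\cW$ intertwines $e_k(X)$ with $\cT_k$. So the point $\big(e_k(1,\dots,1)\big)_k$ belongs to the joint spectrum of the $\cT_k$. This means that $\binom nk=\gamma_ke_k(Y)$ for all $k$, for some $Y\in SU(n)$. Since $|e_1(Y)|=n$, the matrix $Y$ is a scalar $\omega^{-j}$, and $\gamma_k=\omega^{jk}$. Multiplying $|\lambda\rangle$ by $\omega^{j\sum\lambda_i}$ removes these factors. Thus $\cT_k=M_k$.

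Let $\mathcal F:\ell^2(\Lambda)\to L^2(\cA)$ be the unitary map which sends the rephased $|\lambda\rangle$ to $\sqrt\rho\,\widehat P_\lambda$. The isometry $\mathcal F\cJ\cW$ of $L^2(\cA)$ commutes with multiplication by all $e_k(X)$. These functions separate the points of $\cA$, and their set is closed under complex conjugation. Hence $\mathcal F\cJ\cW$ is multiplication by a function of modulus one. In particular it is onto, so $\cJ$ and $\cW$ are both unitary. This proves (a).

By Lemma \ref{states}(i), $\cJ\Psi_0$ is a phase times $|0\rangle$. Therefore $\cW^{-1}\Psi_0=e^{i\delta}\sqrt\rho$ for a real function $\delta$. Write $\widehat P_\lambda$ as a polynomial in $e_1,\dots,e_{n-1}$, and define
\[
\Psi_\lambda=\widehat P_\lambda(T_1,\dots,T_{n-1})\,\Psi_0 .
\]
This definition does not involve the subsequence. The amplitude of $\Psi_\lambda$ is \eqref{main}, so the $\Psi_\lambda$ form an orthonormal basis. Also $\cJ\Psi_\lambda$ is a phase times $|\lambda\rangle$. Since the original sequence of times was arbitrary, $|\langle\lambda|\Psi_\lambda(\tau)\rangle|\to1$. Two unit solutions with this property have an inner product of modulus one, which gives uniqueness. This proves (b) and (c).
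\end{proof}

The probability measure on Kasner geometries is thus fixed by the dynamics, and no weight has to be chosen. A normalized state $\sum C_\lambda\Psi_\lambda$ has the distribution
\[
\Big|\sum_\lambda C_\lambda\widehat P_\lambda(X(v))\Big|^2\rho(v)\,dv .
\]

The ground-state law $\rho$ has a group-theoretic meaning. Let $s_\lambda$ be the characters of $SU(n)$, and let $\varrho$ be the half-sum of its positive roots. Kostant's form of the Macdonald identity \cite{Ko} states that
\[
(q;q)_\infty^{n-1}\prod_{i\neq j}(qX_i/X_j;q)_\infty=\sum_{\lambda\in\Lambda}q^{(\lambda,\lambda+2\varrho)/2n}\,s_\lambda(X(0))\,\overline{s_\lambda(X)} ,
\]
where roots have squared length $2$. By \eqref{rho} and Weyl's integration formula, the left side is the density of $\rho$ relative to Haar measure on conjugacy classes. The right side is the heat kernel. Hence, in the state $\Psi_0$, the numbers $X_j$ are distributed as the eigenvalues of a Brownian motion on $SU(n)$. This motion starts at $X(0)$ and runs for time $\pi\hbar/n^2$, its generator having eigenvalues $-\frac12(\lambda,\lambda+2\varrho)$. As $\hbar\to0$ the law concentrates at the axially symmetric Kasner point $v=0$. As $\hbar\to\infty$, which is the limit $C_T\to0$, it tends to the eigenvalue law of a Haar-distributed matrix.

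Two questions remain open. We have not computed the phase $\delta(v)$. It drops out of the distributions above, but it is needed to evolve a prescribed superposition of Kasner states forward in time. Also, for $n\geq3$ we have treated diagonal metrics only, whereas for $n=2$ the result covers the general model.

\end{document}
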